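\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sa}{\mathsf a}
\renewcommand{\sb}{\mathsf b}
\newcommand{\se}{\mathsf e}
\newcommand{\cL}{\mathcal L}
\newcommand{\HH}{\mathbb H^2_\uparrow}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Geo}{Geo}

\title[Half-space PNG by exchanging time slabs]{Half-space polynuclear growth:\\ KPZ universality by exchanging time slabs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chen's theorem that half-space polynuclear growth converges to the
half-space directed landscape, jointly with the convergence of its height evolutions to the
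half-space KPZ fixed point. One argument covers the critical boundary window and all fixed
subcritical rates, and it needs no transition formula. We place polynuclear growth and exponential
last passage percolation inside one geometric model and replace the first by the second, one thin
time slab after another. A permutation symmetry lets each replacement take place at the initial
time, before the relevant paths have reached the wall.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Growth models in the Kardar--Parisi--Zhang (KPZ) class are expected to share two scaling limits.
The KPZ fixed point \cite{MQR} evolves one height profile, and the directed landscape \cite{DOV}
drives all these evolutions at once. Polynuclear growth (PNG), or Poisson last passage percolation,
gave the first one-point and multipoint limits in this class \cite{BDJ,PS}. Dauvergne and Vir\'ag
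\cite{DV} proved that it converges to the directed landscape.

On the half-line, the wall produces a phase transition. Baik and Rains \cite{BR} found it for paths
with both ends on the wall, and Sasamoto and Imamura \cite{SI} studied the spatial correlations.
Xincheng Zhang \cite{Zh} solved half-space TASEP from general initial data. Using that solution,
Dauvergne and Lingfu Zhang \cite{DZ} constructed the half-space directed landscape $\cL^\rho$ as
the limit of exponential last passage percolation, and characterized it by its fixed-point
marginals. Two other works avoid half-space transition formulas in special regimes. Xinyi Zhang
\cite{XZ} treats exponential weights far from the wall. Syed \cite{Sy} obtains the fixed-time sheet
at $\rho=0$ for geometric and exponential weights from the RSK correspondence.

Chen \cite{Ch} recently proved that half-space PNG converges to $\cL^\rho$ for every $\rho$. That
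proof starts from the Fredholm Pfaffian of Chen and Zhang \cite{CZ}. It establishes operator-norm
limits of the kernel, separately in the critical and subcritical cases, and matches them with the
kernel of \cite{Zh}. It then uses a family of stationary measures for tightness, and finishes with
the characterization in \cite{DZ}.

We prove the same convergence by comparing PNG directly with exponential last passage percolation.
The Pfaffians, their asymptotics, the stationary family and the characterization theorem all drop
out. The paper \cite{Ch} also contains separate theorems on stationary measures and their horizon.
We neither use nor reprove those.

\subsection{Model and setting}
Fix $c\ge0$. Scatter Poisson atoms with intensity $2$ in the bulk $\{(x,t):x>0\}$, and
independently with rate $c$ on the wall $\{x=0\}$. For $s<t$, let $P_c(x,s;y,t)$ be the largest
number of atoms with times in $(s,t]$ on the graph of a $1$-Lipschitz path in $[0,\infty)$ from
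$(x,s)$ to $(y,t)$. It is $-\infty$ if there is no such path. The PNG height started from an upper
semicontinuous $h_0:[0,\infty)\to\mathbb Z\cup\{-\infty\}$ is
\[
 h(t,y;h_0)=\sup_{x\ge0}\{h_0(x)+P_c(x,0;y,t)\}.
\]
Passage values are superadditive under concatenation, increasing in $c$ under thinning, and
independent over disjoint time intervals. Their law is invariant under time shifts and time
reversal.

Fix $\rho\in\mathbb R\cup\{-\infty\}$. For $\delta>0$ take $c=e^{\rho\delta}$ if $\rho$ is finite,
and $c=c_\star$ for any fixed $c_\star\in[0,1)$ if $\rho=-\infty$. On
$\HH=\{(x,s;y,t):x,y\ge0,\ s<t\}$ put
\[
 L_\delta(x,s;y,t)=\delta P_c(x\delta^{-2},s\delta^{-3};y\delta^{-2},t\delta^{-3})-2\delta^{-2}(t-s).
\]
Our $\delta$ is $\varepsilon^{1/2}$ in \cite{Ch}. As there, a field \emph{converges locally
uniformly} if it has continuous mesh interpolations that converge in law for uniform convergence on
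compact sets, and the interpolation error on each compact set tends to zero in probability.

\subsection{KPZ universality}
The two statements below comprise Theorems~1.11 and~1.13 and Corollary~3.27 of \cite{Ch}.

\begin{theorem}[Half-space directed landscape limit]\label{thm:landscape}
As $\delta\downarrow0$, the field $L_\delta$ converges locally uniformly on $\HH$ to $\cL^\rho$.
\end{theorem}

The half-space KPZ fixed point started from $f$ is given by \cite[Theorem~4.11]{DZ}:
\[
 \mathfrak h^\rho(t,y;f)=\sup_{x\ge0}\{f(x)+\cL^\rho(x,0;y,t)\}.
\]
We say that $f_\delta\to f$ \emph{locally in hypograph} if $\limsup f_\delta(x_\delta)\le f(x)$
whenever $x_\delta\to x$, and each finite value $f(x)$ is the limit of $f_\delta(x_\delta)$ for
some $x_\delta\to x$.

\begin{theorem}[Half-space KPZ fixed-point limit]\label{thm:fixed}
For $1\le j\le k$, let $h_{0,\delta,j}$ be deterministic initial profiles, and put
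$f_{\delta,j}(x)=\delta h_{0,\delta,j}(x\delta^{-2})$. Assume that $f_{\delta,j}(x)\le C_0(1+x)$
for one constant $C_0\geq0$, and that $f_{\delta,j}\to f_j\not\equiv-\infty$ locally in hypograph.
Then the fields
\[
 \mathfrak h_{\delta,j}(t,y)=\delta\bigl[h(t\delta^{-3},y\delta^{-2};h_{0,\delta,j})-2t\delta^{-3}\bigr]
\]
converge locally uniformly on $(0,\infty)\times[0,\infty)$ to $\mathfrak h^\rho(t,y;f_j)$. The
convergence is joint in $j$ and with Theorem~\ref{thm:landscape}, and all limits use the same
$\cL^\rho$.
\end{theorem}

\subsection{Proof strategy and organization}
Half-space geometric last passage percolation has one parameter for each time step. Very small
parameters give PNG, and parameters close to one give exponential weights. We use both kinds in
the same environment and change $M$ time slabs from the first kind to the second, one at a time.
Permuting the parameters does not affect the law of the passage values, so we may always move the
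slab being changed to the front. A path that starts away from the wall cannot afford to approach
it within time $1/M$. Away from the wall, both kinds of slab converge to the full-space directed
landscape. Each change therefore costs $O(e^{-M/C})$, and the total cost vanishes.

Section~\ref{sec:mixed} sets up the mixed model, proves one exponential moment bound, and shows
that the junction between two kinds of slab is negligible. Section~\ref{sec:kpz} carries out the
exchange and deduces both theorems.

The new step is this use of the permutation symmetry to keep the wall out of the comparison. The
supporting ideas have earlier sources. Replacement of thin time slabs underlies the
characterizations in \cite{DZ24,DZ}. Vir\'ag \cite{Vi} identified full-space limits by adding
lines with special parameters. Geodesics serve as barriers against the wall in \cite{XZ}.
Lemma~\ref{lem:moment} adapts an identity of Rains \cite{Ra}, with the change of measure of
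\cite{EJS}. Lemma~\ref{lem:rect} is the thin-rectangle approximation of \cite{BS,BM}.
Lemma~\ref{lem:short} follows \cite[Lemmas~3.14 and~3.18]{Ch}, which build on
\cite[Proposition~3.10]{DZ}, and Lemma~\ref{lem:decay} is a stationary comparison as in \cite{CP}.
All four lemmas are proved below.

\section{A mixed geometric model}\label{sec:mixed}

Limits are taken as $\delta\downarrow0$ unless stated otherwise. A term $o(1)$ tends to zero in
probability, uniformly over the variables in the stated range. ``With high probability'' means
with probability tending to one.

\subsection{Words and passage values}
Put
\[
 n=\lfloor\delta^{-1/2}\rfloor,\qquad \lambda=(2n)^{1/3}\asymp\delta^{-1/6},\qquad
 \Lambda=\log^2\delta,\qquad \sa=\delta^{13},\qquad \sb=e^{-\lambda\delta}.
\]
A \emph{word} is a sequence $(a_i)_{i\in\mathbb Z}$ of the letters $\sa$ and $\sb$. It gives the
\emph{type} of column $i$ and of row $i$. On the sites $(p,q)\in\mathbb Z^2$ with $p\ge q$, take
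independent weights
\[
 X(p,q)\sim\Geo(a_pa_q)\quad(p>q),\qquad X(p,p)\sim\Geo(ca_p),
\]
where $\PP(\Geo(a)\ge k)=a^k$. Paths are up-right and stay in $\{p\ge q\}$. Let $G(u;v)$ be the
largest total weight of a path from $u$ to $v$, endpoints included. With $m(a)=a/(1-a)$, the
\emph{score} of a path $\gamma$ is
\[
 \|\gamma\|=\delta\Bigl(\sum_{w\in\gamma}X(w)-\sum_p m(a_p)-\sum_q m(a_q)\Bigr),
\]
where $p$ and $q$ run over the columns and rows that $\gamma$ visits. Write $\bar G(u;v)$ for the
largest score. We use two deterministic facts.
\begin{itemize}[leftmargin=2em]
\item If two paths share a site, exchanging their tails there preserves the sum of their scores.
\item If a path is cut in two at an edge, its score equals the sum of the scores of the pieces, up
to an error of at most $\delta m(\sb)\le1/\lambda$.
\end{itemize}

The numbers of letters that span a scaled distance $x$ are
\[
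 [x]_\sa=\lfloor2x\delta^{-2}/\sa\rfloor,\qquad [x]_\sb=\lfloor2\lambda^2x\rfloor .
\]
A \emph{slab of duration $t$} is a run of $t\delta^{-3}/\sa+O(1)$ letters $\sa$, or of $tn+O(1)$
letters $\sb$.

\subsection{Known results}
We use the following five inputs. Input (E) is the definition of the limit. Inputs (F), (S) and (W)
come from sources that \cite{Ch} also relies on, and (G) is classical.

\begin{enumerate}[leftmargin=2.4em]
\item[(E)] \emph{Exponential weights} \cite[Theorem~1.1 and Proposition~1.7]{DZ}. Let $X^{\exp}(u;v)$
be the passage value on $\{p\ge q\}$ for exponential weights of rate $1$ off the diagonal and rate
$\alpha$ on it. Give $(p,q)$ the space--time coordinates $((p-q)/(2\lambda^2),q/n)$. Take
$\alpha=\frac12-\frac\rho{2\lambda}$ if $\rho$ is finite and $\alpha=1$ otherwise. Then
\[
 \bigl(X^{\exp}(u;v)-2\|v-u\|_1\bigr)/(2\lambda)
\]
converges locally uniformly to $\cL^\rho$. The limit is continuous and satisfies
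\[
 \cL^\rho(x,r;y,t)=\max_{z\ge0}\{\cL^\rho(x,r;z,s)+\cL^\rho(z,s;y,t)\},\qquad r<s<t.
\]
It inherits from the lattice its invariance under time shifts and its independence over disjoint
time intervals.

\item[(F)] \emph{Full space} \cite[Theorems~1.7 and~1.8]{DV}. Under the scalings above, Poisson and
exponential passage values in the whole plane converge locally uniformly to the directed landscape
$\cL$. Geodesics whose endpoints converge to deterministic limits converge in Hausdorff distance.
The variable $\cL(x,s;y,t)+(x-y)^2/(t-s)$ is $(t-s)^{1/3}$ times a GUE Tracy--Widom variable.
Almost surely it tends to zero as $t-s\to0$, uniformly on bounded sets
\cite[Corollary~10.7]{DOV}. The geodesic from $(x,0)$ to $(x,t)$ reaches distance $\ell$ from $x$
with probability at most $Ce^{-\ell^3/(Ct^2)}$ \cite[Proposition~12.3]{DOV}.

\item[(S)] \emph{Symmetry} \cite[Lemma~2.6]{DZ}; see also \cite{Lou}. Interchanging $a_i$ and
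$a_{i+1}$ preserves the joint law of the values $G(u;v)$ for which both coordinates of $u$ are at
most $i$ and both coordinates of $v$ are at least $i+1$. (The case $c=0$ follows by letting
$c\downarrow0$.)

\item[(W)] \emph{Involutions} \cite[Section~3]{BR}. Let $\mathsf L_k$ be the length of the longest
increasing subsequence of a uniform fixed-point-free involution of $2k$ letters. The fourth moment
of $(\mathsf L_k-2\sqrt{2k})/k^{1/6}$ is bounded in $k$.

\item[(G)] \emph{Brownian lines.} The last passage value $B_j(s)$ across $j$ standard Brownian
motions over an interval of length $s$ has the law of $\sqrt s$ times the top eigenvalue of a
$j\times j$ GUE matrix \cite{Ba}. Hence, by \cite{LR} and Gaussian concentration,
\[
 \PP\bigl(|B_j(s)-2\sqrt{js}|>r\sqrt s\,j^{-1/6}\bigr)\le Ce^{-r/C},\qquad r>0 .
\]
A centered rate-one Poisson process can be coupled with a Brownian motion so that, for $S\geq2$,
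they differ on $[0,S]$ by more than $C\log S+r$ with probability at most $Ce^{-r/C}$ \cite{KMT}.
\end{enumerate}

\subsection{The two pure types}\label{sec:pure}

\subsubsection*{Type $\sa$ is PNG}
In the coordinates $(t+x,t-x)$, the bulk atoms have intensity $1$ below the diagonal and the wall
atoms have rate $c$ along it. Identify the site $(p,q)$ with the cell
$((p-1)\sa,p\sa]\times((q-1)\sa,q\sa]$. The number of atoms in this cell is within total variation
distance $O(\sa^4)$ of $X(p,q)$ if $p>q$, and within $O(\sa^2)$ if $p=q$. In the square
$[-\delta^{-4},\delta^{-4}]^2$, two atoms share a row or column of cells with probability
$O(\delta^{-12}\sa)$.

We can therefore couple the models so that, with high probability, all weights in this square equal
the atom counts and no two atoms share a row or column. Then $G(u;v)$ is the PNG passage value from
the lower left corner of the cell $u$ to the upper right corner of the cell $v$. Moreover,
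$\bar G(u;v)$ differs by $o(1)$ from the corresponding value of $L_\delta$.

\subsubsection*{Type $\sb$ is exponential}
If $E$ is a rate-one exponential variable, then $\lfloor E/s\rfloor\sim\Geo(e^{-s})$. So we may
take $\delta X(p,q)=E_{pq}/(2\lambda)+O(\delta)$ for $p>q$. For finite $\rho$ we may also take
$\delta X(p,p)=E_{pp}/(2\lambda\alpha)+O(\delta)$, with $\alpha$ as in (E). Finally
$\delta m(\sb)=1/\lambda+O(\delta)$. Our paths have $O(n)$ sites and $n\delta\to0$. Hence $\bar G$
differs by $o(1)$ from the field in (E).

For $\rho=-\infty$ the diagonal weights have bounded means, so $O(n)$ of them contribute $o(1)$,
and we may set them to zero. An optimal path can then avoid the diagonal except at its endpoints:
replace each visit to $(p,p)$ by a visit to $(p+1,p-1)$. The weights on $\{p>q\}$ are a translate of
the model with $\alpha=1$. Thus in all cases $\bar G$ converges locally uniformly to $\cL^\rho$ in a
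region of type $\sb$.

\subsection{An exponential moment}\label{sec:moment}
Fix a site $u=(p_0,q_0)$ and parameters $\xi,\zeta>0$ such that $\xi^{\pm1}a_i<1$ and
$\zeta^{\pm1}a_i<1$ for all $i$. Modify the weights on the sites above and to the right of
$o=u-(1,1)$ as follows. The site $o$ gets weight $0$. The other sites $(p,q_0-1)$ of its row get
weights $I_p\sim\Geo(\zeta a_p)$. The leftmost site of each row $q\ge q_0$ gets weight
$J_q\sim\Geo(\xi a_q)$. These new weights are independent. Let $g(v)$ be the passage value from $o$
to $v$. The diagonal sites are leftmost in their rows, so if $\xi\ge c$ we may arrange that
$G(u;v)\le g(v)$.

\begin{lemma}[Burke property]\label{lem:burke}
Let $\xi\zeta=1$, and let $D$ be a finite set of sites $\ge o$ that is closed downwards in the
coordinate order. Take the increments of $g$ along the highest horizontal edge of $D$ entering each
column $p$, and along the rightmost vertical edge of $D$ entering each row $q$. They are
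independent, with laws $\Geo(\zeta a_p)$ and $\Geo(\xi a_q)$ respectively.
\end{lemma}

\begin{proof}
Add the sites of $D$ one at a time. A site in the bottom row, or the leftmost site of another row,
contributes a fresh increment with the stated law. Any other site $(p,q)$ replaces a pair of
increments $(I,J)$ by $(X+(I-J)_+,X+(J-I)_+)$, where $X=X(p,q)$. This preserves the joint law,
because $\min(I,J)$ is $\Geo(a_pa_q)$ and is independent of $I-J$.
\end{proof}

\begin{lemma}[Exponential moment]\label{lem:moment}
Suppose that the rectangle from $u$ to $v$ has, in total, $k_\sa$ rows and columns of type $\sa$ and
$k_\sb$ of type $\sb$. For small $\delta$ and every word,
\[
 \E e^{\bar G(u;v)}\le\exp\{C(\delta^3\sa k_\sa+k_\sb/n)\},
\]
where $C$ depends only on $\rho$.
\end{lemma}

\begin{proof}
Let $D$ be the set of sites between $o$ and $v$. Summing increments along its upper left boundary
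gives $g(v)=\sum_qJ_q+\sum_pI'_p$, where $I_p'$ is the highest horizontal increment entering column
$p$. Relative to the model in which $\xi$ is replaced by $1/\zeta$, the weights in $D$ have density
$\prod_q\frac{1-\xi a_q}{1-a_q/\zeta}(\xi\zeta)^{J_q}$. Lemma~\ref{lem:burke} applies to that model
and gives
\begin{equation}\label{eq:rains}
 \E(\xi\zeta)^{-g(v)}=\prod_q\frac{1-\xi a_q}{1-a_q/\zeta}\ \prod_p\frac{1-\zeta a_p}{1-a_p/\xi}.
\end{equation}
Take $r=\rho\vee0$, $\xi=e^{r\delta}\ge c$ and $\zeta=e^{-(r+1)\delta}$. Put
$\phi_a(s)=-\log(1-ae^s)$, so that $\phi_a'(0)=m(a)$. The logarithms of a row factor and of a
column factor in \eqref{eq:rains} are
\[
 \phi_a((r+1)\delta)-\phi_a(r\delta)\qquad\text{and}\qquad\phi_a(-r\delta)-\phi_a(-(r+1)\delta).
\]
By Taylor's formula these equal $\delta m(a)\pm(r+\frac12)\delta^2\phi_a''(0)$, with the plus sign
for rows. The error is $O(\delta^3\sa)$ if $a=\sa$, and $O(\lambda^{-3})=O(1/n)$ if $a=\sb$. The
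first-order terms are the centering in $\bar G$. The second-order terms have a nonpositive sum if
$\sum_q\phi''_{a_q}(0)\le\sum_p\phi''_{a_p}(0)$, which proves the lemma in that case. Otherwise,
apply the reflection $(p,q)\mapsto(-q,-p)$. It preserves the half-space, reverses paths and words,
and interchanges rows with columns.
\end{proof}

\subsection{Junctions}
Where two types meet, paths cross a rectangle whose rows have one type and whose columns have the
other. Such a rectangle returns a path to the same scaled position at no cost.

\begin{lemma}[Mixed rectangles]\label{lem:rect}
Fix $K$. Consider an off-diagonal rectangle with $1+[K]_\sa$ lines of type $\sa$ in one direction
and $1+[K]_\sb$ lines of type $\sb$ in the other. Simultaneously for all its subrectangles with
$1+[x]_\sa$ and $1+[x']_\sb$ lines of the two types, the corner-to-corner value satisfies
\[
 \bar G\le o(1)-\tfrac\lambda2\bigl(\sqrt x-\sqrt{x'}\bigr)^2,
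 \qquad\text{and}\qquad \bar G\ge-o(1)\ \text{ if }x=x'.
\]
\end{lemma}

\begin{proof}
All weights are $\Geo(\sa\sb)$. With high probability, the weights along the lines of type $\sb$
coincide with the increments of independent Poisson processes of rate $\sb$ over steps of length
$\sa$. Couple these processes with Brownian motions by (G). There are polynomially many
subrectangles, so a union bound gives, with high probability, for every subrectangle with $i$ lines
of type $\sa$ and $j$ lines of type $\sb$,
\[
 G=\sb s+2\sqrt{\sb js}+O\bigl(\Lambda\sqrt s\,j^{-1/6}\bigr)+O(j\Lambda),\qquad s=i\sa .
\]
First let $x=s\delta^2/2$ and $x'=j/(2\lambda^2)$ exactly, and put $d=|\sqrt x-\sqrt{x'}|$. We have
$j=O(\lambda^2)$ and $\delta\lambda^2\Lambda\to0$. Subtracting $im(\sa)+jm(\sb)$ and multiplying by
$\delta$ therefore gives
\[
 \bar G=-2\lambda x-2\lambda x'+4\lambda\sqrt{xx'}+O\bigl(\Lambda\sqrt x\,j^{-1/6}\bigr)+o(1).
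\]
Now $\sqrt x\,j^{-1/6}\le d+O(\lambda^{-1/3})$, and a term $O(\Lambda d)$ is at most
$\lambda d^2+O(\Lambda^2/\lambda)$. Hence $|\bar G+2\lambda d^2|\le\lambda d^2+o(1)$. The rounding in
the statement changes $d$ by $O(1/\lambda)$, and both claims follow.
\end{proof}

Suppose now that $a_i=\sa$ for $i\le0$, and that positions $1,\dots,N$ carry a slab of type $\se$ and
duration $t$. Suppose that it is followed by a slab, or an infinite run, of type $\se'$. Put
\begin{equation}\label{eq:ends}
 u_x=(1,-[x]_\sa),\qquad w_z=(N+1+[z]_{\se'},N),\qquad Q(x,z)=\bar G(u_x;w_z).
\end{equation}
Let $Q^\circ(x,z)$ be the largest score among paths from $u_x$ to $w_z$ that avoid the diagonal.

\begin{proposition}[One slab]\label{prop:slab}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item If $\se=\sb$, then $Q$ converges locally uniformly to $\cL^\rho(\cdot,0;\cdot,t)$.
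\item For either type and $0<\ell<K$, there are fields $S_\delta$ and events $\mathcal B_\delta$ with
the following properties. The field $S_\delta$ is independent of the weights above row $N$ and
converges locally uniformly to $\cL(\cdot,0;\cdot,t)$. On $\mathcal B_\delta$ we have
$Q^\circ=S_\delta+o(1)$ on $[\ell,K]^2$. Finally,
$\limsup\PP(\mathcal B_\delta^{\mathrm c})\le Ce^{-\ell^3/(Ct^2)}$ for an absolute constant $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the pure part.} Move the endpoints past the junctions, if there are any:
\[
 \hat u_x=\begin{cases}u_x,&\se=\sa,\\(1+[x]_\sb,1),&\se=\sb,\end{cases}\qquad
 \hat w_z=\begin{cases}w_z,&\se'=\se,\\(N,N-[z]_\se),&\se'\ne\se.\end{cases}
\]
Only letters $\se$ occur between these sites. Their scaled coordinates tend to $(x,0)$ and $(z,t)$,
locally uniformly. Define $\Delta$ and $\Delta^\circ$ like $Q$ and $Q^\circ$, but with the new
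endpoints. If $\se=\sb$, then $\Delta$ converges to $\cL^\rho(\cdot,0;\cdot,t)$ by
Section~\ref{sec:pure}.

For either type, take the Poisson or exponential bulk environment coupled with the pure region in
Section~\ref{sec:pure}, and extend it independently to the whole plane. Let $S_\delta(x,z)$ be its
scaled passage value from $\hat u_x$ to $\hat w_z$. It converges to $\cL(\cdot,0;\cdot,t)$ by (F), and
$\Delta^\circ\le S_\delta+o(1)$. Let $\mathcal B_\delta$ be the event that a full-space geodesic from
$\hat u_\ell$ to $\hat w_\ell$ keeps scaled distance at least $\ell/2$ from the wall. Input (F) gives the
stated probability bound. For $x,z\ge\ell$, a full-space geodesic from $\hat u_x$ to $\hat w_z$ can be
chosen weakly below and to the right of this one. Thus $\Delta^\circ=S_\delta+o(1)$ on $[\ell,K]^2$ when
$\mathcal B_\delta$ occurs.

\emph{Step 2: localization at a junction.} Let $x,z\le K$ and $K'=K+1$. By Lemma~\ref{lem:moment}
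and a union bound, with high probability $Q\le\Lambda$ on $[0,K']^2$.

Suppose that $\se=\sb$ and that a path $\gamma$ from $u_x$ to $w_z$ leaves row $0$ to the right of
$w=(1+[K']_\sb,0)$. Then $\gamma$ meets a geodesic from $u_{K'}$ to $w$. Exchanging tails and using
Lemma~\ref{lem:rect}, we get
\[
 \|\gamma\|\le Q(K',z)+\bar G(u_x;w)-\bar G(u_{K'};w)
 \le\Lambda-\tfrac\lambda2\bigl(\sqrt{K'}-\sqrt K\bigr)^2+o(1)\longrightarrow-\infty .
\]
Suppose that $\se'\ne\se$ and that $\gamma$ enters column $N+1$ below $w'=(N+1,N-[K']_\se)$. Then the
same bound holds, by exchanging tails with a geodesic from $w'$ to $w_{K'}$.

\emph{Step 3: crossing a junction.} Cut every other path $\gamma$ at the junctions. Its middle piece
runs from $\hat u_{x'}$ to $\hat w_{z'}$ for some $x',z'\le K'$, where $x'=x$ or $z'=z$ on a side
without a junction. Lemma~\ref{lem:rect} bounds the outer pieces, so
\[
 \|\gamma\|\le\Delta(x',z')-\tfrac\lambda2\bigl(\sqrt x-\sqrt{x'}\bigr)^2
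 -\tfrac\lambda2\bigl(\sqrt z-\sqrt{z'}\bigr)^2+o(1).
\]
If $\gamma$ avoids the diagonal, this also holds with $S_\delta$ in place of $\Delta$. Now
$\lambda\to\infty$, and the fields in Step~1 have continuous limits. Hence
$Q^\circ\le S_\delta+o(1)$ on $[0,K]^2$, and $Q\le\Delta+o(1)$ there if $\se=\sb$. Conversely,
concatenating optimal pieces with $x'=x$ and $z'=z$ gives $Q\ge\Delta-o(1)$ and
$Q^\circ\ge\Delta^\circ-o(1)$. Together with Step~1, this proves both assertions.
\end{proof}

\section{KPZ universality}\label{sec:kpz}

\subsection{Exchanging the slabs}
Place a finite word $\mathsf U$ at positions $1,\dots,|\mathsf U|$, and put the letter $\sa$
everywhere else. With $u_x$ as in \eqref{eq:ends}, set
\[
 v_y=(|\mathsf U|+1+[y]_\sa,|\mathsf U|),\qquad H_{\mathsf U}(x,y)=\bar G(u_x;v_y).
\]
By (S), the law of the field $H_{\mathsf U}$ does not depend on the order of the letters of
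$\mathsf U$.

\begin{proposition}[Identification on one time interval]\label{prop:sheet}
Let $\mathsf A$ be a slab of type $\sa$ and duration $t$. For $x_1,\dots,x_k>0$ and
$y_1,\dots,y_k\ge0$,
\[
 \bigl(H_{\mathsf A}(x_i,y_i)\bigr)_{i\le k}\Longrightarrow\bigl(\cL^\rho(x_i,0;y_i,t)\bigr)_{i\le k}.
\]
\end{proposition}

\begin{proof}
Let $F:\mathbb R^k\to[0,1]$ be Lipschitz and supported in $(-R,R)^k$, and write
$F_{\mathsf U}=\E F((H_{\mathsf U}(x_i,y_i))_i)$. Let $\mathsf B$ be a slab of type $\sb$ and duration
$t$. The statement holds for $\mathsf B$ by Proposition~\ref{prop:slab}(i), so it suffices to show
that $F_{\mathsf A}-F_{\mathsf B}\to0$.

\emph{Step 1: reduction to the first slab.} Fix $M\ge2$. Split $\mathsf A$ and $\mathsf B$ into slabs
$\mathsf A_1,\dots,\mathsf A_M$ and $\mathsf B_1,\dots,\mathsf B_M$ of duration $\theta=t/M$. Put
$\mathsf U_j=\mathsf B_1\cdots\mathsf B_{j-1}\mathsf A_{j+1}\cdots\mathsf A_M$. The words
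$\mathsf B_j\mathsf U_j$ and $\mathsf A_{j+1}\mathsf U_{j+1}$ are rearrangements of each other, so
\[
 F_{\mathsf A}-F_{\mathsf B}=\sum_{j=1}^M\bigl(F_{\mathsf A_j\mathsf U_j}-F_{\mathsf B_j\mathsf U_j}\bigr).
\]
We will prove that
\begin{equation}\label{eq:step}
 \limsup_{\delta\downarrow0}\bigl|F_{\mathsf A_j\mathsf U_j}-F_{\mathsf B_j\mathsf U_j}\bigr|\le Ce^{-1/(C\theta)},
\end{equation}
with $C$ independent of $j$ and $M$. Summing over $j$ and letting $M\to\infty$ then finishes the
proof.

\emph{Step 2: the first slab does not feel the wall.} Let $\mathsf E$ be $\mathsf A_j$ or
$\mathsf B_j$, and put $N=|\mathsf E|$ and $H=H_{\mathsf E\mathsf U_j}$. Use the notation
\eqref{eq:ends} for the slab $\mathsf E$. Set $\ell=\frac12\min_ix_i$ and $K=\ell+\max_ix_i$, and define
\[
 Y(z,y)=\bar G(w_z+(0,1);v_y),\qquad
 \widetilde H_i=\sup_{\ell\le z\le K}\{Q^\circ(x_i,z)+Y(z,y_i)\}.
\]
Up to $1/\lambda$, the variable $\widetilde H_i$ is the largest score of a path from $u_{x_i}$ to
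$v_{y_i}$ that avoids the diagonal in the rows $q\le N$ and leaves row $N$ between $w_\ell$ and
$w_K$. Let $\gamma$ be any other path from $u_{x_i}$ to $v_{y_i}$. For $z\in\{\ell,K\}$, let $\pi_z$
attain $Q^\circ(z,z)$.

The path $\gamma$ starts below $\pi_\ell$. Until it meets $\pi_\ell$, it lies strictly to the right of
$\pi_\ell$ in their common rows, and so it avoids the diagonal. If it never meets $\pi_\ell$, it must
leave row $N$ to the right of $w_K$, and then it meets $\pi_K$. In either case, for some
$z\in\{\ell,K\}$, the path $\gamma$ meets $\pi_z$ before touching the diagonal. Exchanging tails at
that meeting gives
\begin{equation}\label{eq:discard}
 \|\gamma\|\le H(z,y_i)+Q^\circ(x_i,z)-Q^\circ(z,z).
\end{equation}
Here $|x_i-z|\ge\ell$. Proposition~\ref{prop:slab}(ii), the Tracy--Widom tails and
Lemma~\ref{lem:moment} show that
\[
 Q^\circ(x_i,z)-Q^\circ(z,z)\le-\frac{\ell^2}{2\theta},\qquad H(z,y_i)\le\frac{\ell^2}{2\theta}-R
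\]
for all $i$ and both $z$, outside an event of probability at most $Ce^{-1/(C\theta)}+o(1)$. The
constant is uniform in $j$ and $M$, since the exponent in Lemma~\ref{lem:moment} is at most
$C(2t+1)$ for small $\delta$. Outside this event, \eqref{eq:discard} gives $\|\gamma\|\le-R$. The
function $F$ vanishes when any coordinate is at most $-R$, so such paths do not affect it. Hence
\[
 \limsup_{\delta\downarrow0}\bigl|F_{\mathsf E\mathsf U_j}-\E F((\widetilde H_i)_i)\bigr|\le Ce^{-1/(C\theta)}.
\]

\emph{Step 3: both types have the same bulk limit.} The field $Y$ uses only rows and columns beyond
$N$. Its law is therefore the same for both choices of $\mathsf E$. For a bounded function $S$ on
$[\ell,K]^2$, put
\[
 \Phi_\delta(S)=\E F\Bigl(\bigl(\sup_{\ell\le z\le K}\{S(x_i,z)+Y(z,y_i)\}\bigr)_i\Bigr).
\]
These functionals are bounded and Lipschitz in the supremum norm, uniformly in $\delta$. By
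Proposition~\ref{prop:slab}(ii), we may replace $Q^\circ$ in $\widetilde H_i$ by $S_\delta$, at a cost of
$Ce^{-\ell^3/(C\theta^2)}+o(1)$. The field $S_\delta$ is independent of $Y$, and
\[
 \E\Phi_\delta(S_\delta)-\E\Phi_\delta\bigl(\cL(\cdot,0;\cdot,\theta)\bigr)\longrightarrow0 .
\]
The second expectation does not depend on the type of $\mathsf E$. This proves \eqref{eq:step}.
\end{proof}

By Section~\ref{sec:pure} and a time shift, the proposition has the following consequence for PNG.
Let $U^1,\dots,U^k\in\HH$ have the same pair of times and positive starting positions. Then there are
deterministic points $U^i_\delta\to U^i$ such that
\begin{equation}\label{eq:sheet}
 \bigl(L_\delta(U^i_\delta)\bigr)_{i\le k}\Longrightarrow\bigl(\cL^\rho(U^i)\bigr)_{i\le k}.
\end{equation}

\subsection{Convergence to the half-space directed landscape}
One lower bound on short passages turns \eqref{eq:sheet} into Theorem~\ref{thm:landscape}. Write
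$r_-=\max(-r,0)$.

\begin{lemma}[Short passages]\label{lem:short}
Fix $b>0$. Let $\omega_\delta(\eta)$ be the supremum of $L_\delta(x,s;y,t)_-$ over
\[
 x,y\in[0,b],\qquad s,t\in[-b,b],\qquad |x-y|\le2\eta,\qquad \eta\le t-s\le3\eta .
\]
Then $\omega_\delta(\eta)\to0$ in probability as $\delta\downarrow0$ and then $\eta\downarrow0$.
\end{lemma}

\begin{proof}
By monotonicity we may remove the wall atoms. Put $W_\delta(s,t)=L_\delta(0,s;0,t)$. Extend the bulk
atoms to the whole plane, and let $L^{\mathrm{full}}_\delta$ be the scaled passage field there. Take a
full-space geodesic from $(x,s)$ to $(y,t)$ and a half-space geodesic from $(0,s)$ to $(0,t)$. Their
pointwise maximum and minimum together collect the same number of atoms, and the maximum stays in
the half-space. Therefore
\[
 L_\delta(x,s;y,t)\ge L^{\mathrm{full}}_\delta(x,s;y,t)-L^{\mathrm{full}}_\delta(0,s;0,t)+W_\delta(s,t).
\]
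By (F), the two full-space terms vanish uniformly in the iterated limit. It remains to bound
$W_\delta$ from below.

Reflect the atoms in the wall. This identifies $P_0(0,0;0,T)$ in law with $\mathsf L_{\mathcal N}$, where
$\mathcal N$ is an independent Poisson variable of mean $T^2/2$. Since
$|\sqrt{2\mathcal N}-T|\le|2\mathcal N-T^2|/T$, input (W) gives
$\E(P_0(0,0;0,T)-2T)_-^4\le CT^{4/3}$ for $T\ge1$. For $T<1$ this holds because $P_0\ge0$. Thus
\[
 \E\,W_\delta(s,t)_-^4\le C(t-s)^{4/3}\qquad\text{for all }s<t\text{ and all }\delta .
\]
Let $D_j$ be the maximum of $(W_\delta)_-$ over the dyadic intervals of length $2^{-j}$ in $[-b,b]$.
Then $\E D_j\le C(2^j2^{-4j/3})^{1/4}=C2^{-j/12}$.

An interval $[s,t]$ is a union of dyadic intervals, at most two of each length, and two end pieces
that can be made arbitrarily short. On an end piece of length $r$ we have
$W_\delta\ge-2\delta^{-2}r$. Superadditivity therefore gives
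$W_\delta(s,t)_-\le2\sum_{2^{-j}\le3\eta}D_j$ whenever $t-s\le3\eta$. The right side has mean
$O(\eta^{1/12})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:landscape}]
For $U=(x,s;y,t)\in\HH$ and small $\eta>0$, put $U^\pm=(x+\eta,s\mp2\eta;y,t\pm2\eta)$. Suppose that
$V,V^+,V^-\in\HH$ are within $\eta/2$ of $U,U^+,U^-$, respectively, in the supremum norm. Adding a
short passage at each end gives
\begin{equation}\label{eq:bracket}
 L_\delta(V^-)-2\omega_\delta(\eta)\le L_\delta(V)\le L_\delta(V^+)+2\omega_\delta(\eta),
\end{equation}
where $b$ is large enough for the compact set under consideration.

\emph{Step 1: one time interval.} Fix $U$, and take for $V^\pm$ the points $U^\pm_\delta$ supplied by
\eqref{eq:sheet}. Write $Z^\pm=L_\delta(U^\pm_\delta)$. Let $\delta\downarrow0$ and then $\eta\downarrow0$.
Both $Z^+$ and $Z^-$ converge in law to $\cL^\rho(U)$, so $\arctan Z^+-\arctan Z^-$ has mean tending
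to zero. By \eqref{eq:bracket} and Lemma~\ref{lem:short}, its negative part tends to zero in
probability. Hence so does its absolute value, and $Z^+-Z^-\to0$ in probability by tightness.

Now \eqref{eq:bracket} shows that the oscillation of $L_\delta$ on the ball of radius $\eta/2$ about $U$
tends to zero in probability in the iterated limit. Given $U^1,\dots,U^k$ with the same pair of
times, increase their starting positions by $\eta/4$, apply \eqref{eq:sheet}, and let
$\eta\downarrow0$. We conclude that $L_\delta(\cdot,s;\cdot,t)$ converges to $\cL^\rho(\cdot,s;\cdot,t)$
in finite-dimensional distributions on $[0,\infty)^2$, the wall included.

\emph{Step 2: several times.} Let $\mathcal M$ be a subsequential limit in law of $L_\delta$ on the
rational points of $\HH$, and fix rational times $t_0<\dots<t_k$. The sheets
$\mathcal M(\cdot,t_{l-1};\cdot,t_l)$ are independent. By Step~1 they have the same joint law as the
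corresponding sheets of $\cL^\rho$. For $i<j$, superadditivity gives
\[
 \mathcal M(z_i,t_i;z_j,t_j)\ge\sup_{z_{i+1},\dots,z_{j-1}\in\mathbb Q_{\ge0}}\ \sum_{l=i+1}^j
 \mathcal M(z_{l-1},t_{l-1};z_l,t_l).
\]
Both sides have the law of $\cL^\rho(z_i,t_i;z_j,t_j)$: the left by Step~1, and the right by
continuity and the composition law in (E). They are therefore equal almost surely. At these times,
$\mathcal M$ and $\cL^\rho$ are thus the same function of identically distributed families of sheets.
It follows that $L_\delta$ converges to $\cL^\rho$ jointly at all rational points.

\emph{Step 3: uniform convergence.} Let $\mathcal K\subset\HH$ be compact, and let $\eta$ be small and
rational. Choose a finite rational $\eta/4$-net $\mathcal U$ for $\mathcal K$. If $V,V'\in\mathcal K$ are
within $\eta/4$ of each other, then \eqref{eq:bracket} gives
\[
 |L_\delta(V)-L_\delta(V')|\le\max_{U\in\mathcal U}\{L_\delta(U^+)-L_\delta(U^-)\}+4\omega_\delta(\eta).
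\]
By Step~2, the maximum converges in law to the same expression for $\cL^\rho$, which tends to zero as
$\eta\downarrow0$ by uniform continuity. So $L_\delta$ is asymptotically equicontinuous on $\mathcal K$
in probability. Interpolate it multilinearly on a grid of mesh $\delta$, using the value $0$ at nodes
where it is infinite or undefined. The interpolations are tight, their error on compact sets tends
to zero in probability, and Step~2 identifies their limit.
\end{proof}

\subsection{Convergence to the half-space KPZ fixed point}
It remains to rule out distant starting points.

\begin{lemma}[Decay in the starting point]\label{lem:decay}
For all $A,t>0$, the variable $\sup_{x\ge0}\{L_\delta(x,0;0,t)+Ax\}$ is bounded above in probability
as $\delta\downarrow0$.
\end{lemma}

\begin{proof}
By time reversal, we may bound $\sup_{y\geq0}\{L_\delta(0,0;y,t)+Ay\}$ instead. By monotonicity, we may
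assume that $c=e^{r\delta}$ with $2r-1>A$. Use the word with all letters $\sa$, and put
\[
 N=\lceil t\delta^{-3}/\sa\rceil+1,\qquad v^k=(N+k,N-k),\quad 0\le k<N .
\]
Only $y\le t/\delta$ can be reached. By Section~\ref{sec:pure}, with high probability, for all such $y$,
\[
 P_c(0,0;y\delta^{-2},t\delta^{-3})\le G((1,1);v^k),\qquad k=\lfloor y\delta^{-2}/\sa\rfloor .
\]
Construct $g$ as in Section~\ref{sec:moment} with $u=(1,1)$, $\xi=c$ and $\zeta=1/c$, keeping the
weights in the rows $q\ge1$. A geodesic from $(1,1)$ to $v^k$ meets a geodesic for $g(v^0)$. Exchanging
tails gives
\[
 G((1,1);v^k)\le G((1,1);v^0)+g(v^k)-g(v^0).
\]
By Lemma~\ref{lem:moment}, $\delta G((1,1);v^0)-2t\delta^{-2}$ is bounded above in probability. Apply
Lemma~\ref{lem:burke} to $D=\{p+q\le2N\}$. It shows that $g(v^k)-g(v^0)$ is a random walk with steps
$I-J$, where $I\sim\Geo(\sa/c)$ and $J\sim\Geo(\sa c)$ are independent. We have
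\[
 \log\E e^{\delta(I-J)}=2\sa\bigl[\cosh((r-1)\delta)-\cosh(r\delta)\bigr]+O(\sa^2)
 =-(2r-1+o(1))\,\sa\delta^2 .
\]
Thus $\exp\{\delta(g(v^k)-g(v^0))+Ak\sa\delta^2\}$ is a positive supermartingale for small $\delta$.
Its maximal inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
By definition, $\mathfrak h_{\delta,j}(t,y)=\sup_{x\ge0}\{f_{\delta,j}(x)+L_\delta(x,0;y,t)\}$. Let
$b\in\mathbb N$ and $(t,y)\in[1/b,b]\times[0,b]$. Superadditivity gives
\[
 L_\delta(x,0;y,t)\le L_\delta(x,0;0,b+1)-L_\delta(y,t;0,b+1).
\]
Apply Lemma~\ref{lem:decay} with $A=C_0+1$ to the first term and Theorem~\ref{thm:landscape} to the
second. We obtain variables $\Xi_{\delta,b}\geq0$, tight as $\delta\downarrow0$, such that for all
$x\ge0$, all $j$, and all such $(t,y)$,
\begin{equation}\label{eq:local}
 f_{\delta,j}(x)+L_\delta(x,0;y,t)\le\Xi_{\delta,b}-x .
\end{equation}
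Any sequence $\delta\downarrow0$ has a subsequence along which, by Skorokhod's theorem, we may couple
the environments so that almost surely $L_\delta\to\cL^\rho$ uniformly on compact sets and
$\Xi_{\delta,b}$ converges for every $b$. Fix such a sample, and let $(t_\delta,y_\delta)\to(t,y)$ with
$t>0$.

If $f_j(x)$ is finite, choose $x_\delta\to x$ with $f_{\delta,j}(x_\delta)\to f_j(x)$. Using these
starting points and then optimizing over $x$ gives
\[
 \liminf\mathfrak h_{\delta,j}(t_\delta,y_\delta)\ge\mathfrak h^\rho(t,y;f_j)>-\infty .
\]
In view of \eqref{eq:local}, nearly optimal starting points therefore stay bounded. Along any
convergent subsequence of them, the upper bound in hypograph convergence applies, so
\[
 \limsup\mathfrak h_{\delta,j}(t_\delta,y_\delta)\le\mathfrak h^\rho(t,y;f_j).
\]
The limit is finite by \eqref{eq:local}. Convergence along every convergent sequence of arguments
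implies that the limit is continuous and that the convergence is uniform on compact sets. The same
is then true of the mesh interpolations. All $k$ limits are functions of the same $\cL^\rho$, which
proves the joint convergence.
\end{proof}

\end{document}
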